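\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ce}{\mathcal E}
\newcommand{\ct}{\mathcal T}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}{Theorem}

\title{Singular points of maximal symplectic packings of $\P^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We list the capacities of all smooth maximal symplectic packings of $\P^2$, and show that
balls which can be packed without filling the volume can always be packed with finitely many
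boundary singularities. Among packings in which no point lies in four balls, we compute the
least number of singular points. It is $6$, $36$, $84$ and $240$ for maximal packings by
$5$, $6$, $7$ and $8$ equal balls. Without this restriction, the least number for five equal
balls is $4$.
\end{abstract}

\section{Introduction.}

The collections of balls that embed symplectically in $\P^2$ are known from the work of Gromov
\cite{gromov}, McDuff--Polterovich \cite{mcpo}, Biran \cite{biran1} and others
\cite{mcdef,liliu,lili}. The only obstructions are the volume and the exceptional spheres of the
blow-ups. When the balls are as large as possible, however, this theory provides only open balls,
with no control of their boundaries. Opshtein \cite{op1} showed that these boundaries may be forced to be
singular.

We determine here when singular points are needed, and how many. The lines of $\P^2$ have area
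$1$, and $B(a)=\{\pi|z|^2+\pi|w|^2\le a\}\subset\C^2$ is the closed ball of capacity $a$. The
following notions come from \cite{op1}.

\begin{definition}
A packing with capacities $a=(a_1,\dots,a_k)$ is a family of symplectic embeddings $\phi_i$ of
the interiors of the $B(a_i)$ in $\P^2$, with disjoint images. It is maximal if no packing exists
once one of the $a_i$ is increased. It is regular if each $\phi_i$ extends to a topological
embedding of $B(a_i)$ which is smooth except at finitely many boundary points, called singular
points. It is smooth if it is regular with no singular point.
\end{definition}

\noindent Singular points are counted in the disjoint union of the $B(a_i)$. A point of $\P^2$
is a {\it triple} (resp.\ {\it quadruple}) point if it lies in at least three (resp.\ four) of
the closed balls $B_i:=\phi_i(B(a_i))$.

The main theorem of \cite{op1} describes the smooth maximal packings by two or three balls, such
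as Karshon's \cite{mcpo}, and excludes those by four or more equal balls. The same paper gives
smooth maximal packings by one large ball and several very small ones, and a regular maximal
packing by five equal balls. Our first result decides both existence questions for all
capacities.

\begin{thm}\label{list}
a. The capacities of the smooth maximal packings of $\P^2$ are exactly, up to order,
$(\frac12,\frac12,\frac12)$ and the $k$-tuples
$$
(1-b,b,\dots,b),\qquad k\ge2,\quad 0<b<\frac1{\lceil k/2\rceil}.
$$
b. The capacities of a packing are those of a regular packing if and only if $\sum a_i^2<1$.
\end{thm}

The next question is the number of singular points. The closest earlier work is \cite{op2}, where
Opshtein builds maximal packings by six, seven and eight equal open balls from singular curves,
and observes that the first can be chosen with ten singular points on each ball, sixty in all.
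We know of no earlier lower bound beyond the existence of a singular point.

Let $X_k$ be the blow-up of $\P^2$ at $k$ points, and write $(d;m)$ for the class
$dL-\sum m_iE_i$. A class is {\it exceptional} if it is represented by an embedded symplectic
sphere of square $-1$. We call an exceptional class {\it tight} for $a$ if $d=\sum m_ia_i$. When
$\sum a_i^2<1$ the set $\ct$ of tight classes is finite, and we put
$$
\nu(a):=6\sum_{(d;m)\in\ct}(d-1).
$$

\begin{thm}\label{count}
Let $a$ be the capacities of a packing, with $\sum a_i^2<1$.\\
a. There is a regular packing with capacities $a$ which has exactly $\nu(a)$ singular points,
exactly $\nu(a)$ triple points, and no quadruple point.\\
b. Every regular packing with capacities $a$ and no quadruple point has at least $\nu(a)$
singular points and at least $\nu(a)$ triple points.
\end{thm}

Maximal packings by $k$ equal balls fill the volume for $k=1,4$ and $k\ge9$
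\cite{mcpo,biran1}, so they are never regular. For $5\le k\le 8$, the capacities found in
\cite{mcpo} and the list of exceptional classes \cite[\S1.2]{mcsc} give:
$$
\begin{array}{l|cccc}
k&5&6&7&8\\ \hline
\text{capacity}&2/5&2/5&3/8&6/17\\
\text{tight classes, up to order}&(2;1^5)&(2;1^5,0)&(3;2,1^6)&(6;3,2^7)\\
\text{number of tight classes}&1&6&7&8\\
\nu&6&36&84&240
\end{array}
$$

The lower bound comes from the {\it supporting surfaces} of \cite{op1}. These are closed surfaces
made of Hopf discs, which are the images by the $\phi_i$ of the intersections of $B(a_i)$ with
complex lines through the origin (see section \ref{support}). Theorem 4 of \cite{op1} says that five equal balls have
a unique supporting surface if there is no quadruple point and the $\phi_i$ are $C^1$, with a
non-degeneracy condition, at the singular points. We replace differentiability by a weaker
condition. A regular packing has {\it finite area} if its Hopf discs have finite Riemannian area.

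\begin{thm}\label{equal}
Consider the regular maximal packings of finite area by $k=5,6,7,8$ equal balls.\\
a. Their least number of singular points is respectively $6$, $36$, $84$, $240$, quadruple points
being allowed.\\
b. If such a packing has no quadruple point, it has exactly $1$, $6$, $7$, $8$ supporting
surfaces respectively. They are spheres, one in each tight class.
\end{thm}

One would expect $\nu(a)$ to be a lower bound for all regular packings. This is false.

\begin{thm}\label{four}
The least number of singular points of a regular maximal packing of $\P^2$ by five equal balls
is $4$. It is attained by a packing with two supporting surfaces, of areas $4/5$ and $6/5$.
\end{thm}

\noindent Thus the hypotheses of theorems \ref{count}.b and \ref{equal} cannot simply be dropped,
and Theorem 4 of \cite{op1} does not extend to all regular packings. We do not know the
unrestricted minimum for six, seven or eight equal balls.

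Section \ref{examples} constructs the packings of theorem \ref{count}. In section \ref{lower} we
obtain supporting surfaces as limits of holomorphic curves, and prove theorems \ref{list},
\ref{count} and \ref{equal}. Section \ref{collapse} is a technical section on collapsing a disc to
a point. It is used in section \ref{five} to prove theorem \ref{four}.

\section{Examples of regular packings.}\label{examples}

The plan is to glue the balls abstractly along one sphere for each tight class, to close up the
resulting open manifold, and to recognize $\P^2$. Angles take values in $\R/\Z$, and
$D(a)\subset\C$ is the closed disc of area $a$ centred at $0$.

\paragraph{Exceptional classes.}
We identify homology and cohomology of $X_k$, and put $\alpha:=(1;a)$. We use three standard
facts (see \cite{mcpo,mcdef,liliu,lili}, the summary in \cite[\S1.2]{mcsc}, and \cite{wendl}).
\begin{itemize}
\item[(E1)] An exceptional class other than the $E_i$ has $d\ge1$, $m_i\ge0$, $\sum m_i=3d-1$ and
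$\sum m_i^2=d^2+1$. Distinct exceptional classes intersect non-negatively. The classes
$(d;d-1,1^{2d})$ are exceptional.
\item[(E2)] A class of positive square which is positive on $L$ and on all exceptional classes
contains a symplectic form with $c_1=(3;1^k)$. If $\alpha$ is such a class, the closed balls
$B(a_i)$ embed disjointly in $\P^2$. Conversely, the capacities of any packing satisfy
$\sum a_i^2\le1$ and $\alpha\cdot E\ge0$ for all exceptional $E$.
\item[(E3)] For such a form and any tame $J$, each exceptional class is represented by a connected
$J$-holomorphic tree of spheres. For generic $J$, these curves are embedded and pairwise
transverse spheres.
\end{itemize}
By (E1), $\sum m_i(m_i-1)=(d-1)(d-2)$, so that
\begin{equation}\label{mult}
m_i\le d-1\quad\text{when } d\ge2.
\end{equation}
Call $a$ {\it admissible} if $\sum a_i^2<1$ and $\alpha\cdot E\ge0$ for all exceptional $E$. The
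goal of this section is the following statement.

\begin{prop}\label{exist}
If $a$ is admissible, there is a regular packing of finite area with capacities $a$, at most
$\nu(a)$ singular points, exactly $\nu(a)$ triple points and no quadruple point.
\end{prop}

\begin{lemma}\label{tight}
Let $a$ be admissible. The tight classes are finite in number and pairwise orthogonal. Every class
close enough to $\alpha$ is positive on all the other exceptional classes.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\alpha\cdot E\ge d-|a|\sqrt{d^2+1}\ge(1-|a|)d-1$, where $|a|<1$. There are
finitely many exceptional classes of each degree. Hence $\ct$ is finite, and there is $c>0$ with
$\alpha\cdot E\ge c(d+1)$ for all exceptional $E\notin\ct$. As $|m_i|\le d+1$, the last assertion
follows. The intersection form is negative definite on $\alpha^\perp$, so distinct tight classes
satisfy $-2+2E\cdot E'=(E+E')^2<0$. Thus $E\cdot E'=0$.
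\end{proof}

\paragraph{Balls in standard disc bundles.}
We need to parametrize discs with cusps, and then to place balls above them.

\begin{lemma}\label{moser}
Let $P\subset\partial D(a)$ be finite. A surface with an area form of total area $a$ which is
diffeomorphic to $D(a)\setminus P$ is symplectomorphic to it.
\end{lemma}
\begin{proof}
Write an end of either surface as $[0,1]\times[0,\infty)$, with area form $\rho\,dx\wedge dy$. In
the coordinates
$$
x'=\frac{\int_0^x\rho(s,y)\,ds}{\int_0^1\rho(s,y)\,ds},\qquad
y'=-\int_y^\infty\!\!\int_0^1\rho ,
$$
it becomes $([0,1]\times[-c,0),dx'\wedge dy')$. So there is a diffeomorphism which preserves area
near the ends. Moser's argument on the remaining compact part, with a primitive that restricts to
zero on the boundary, concludes.
\end{proof}

Let $(\Sigma,\tau)$ be a surface with an area form, and $\pr$ the projection of a Hermitian line
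bundle over $\Sigma$, with connection form $\vartheta$ and $d\vartheta=-\pr^*\sigma$. Put
$\mu:=\pi|w|^2$ on the fibres. The form $\pr^*\tau+d(\mu\vartheta)$ is symplectic where
$\tau-\mu\sigma>0$. The function $\mu$ generates the rotation of the fibres, and the reduced form
at level $\mu$ is $\tau-\mu\sigma$. The next lemma is \cite[Lemma 2.1]{op1} with variable
curvature.

\begin{lemma}\label{lift}
Let $\psi:D(a)\setminus P\to\Sigma$ be an area-preserving embedding. Suppose that
$\psi^*\sigma=d(f(R)d\theta)$ in the polar coordinates $R=\pi|\zeta|^2$, $\theta$, where $f$ is
smooth, $f(0)=0$ and $hf'\le1$ for some $h>0$. Then the bundle has a unitary trivialization
$(\zeta,w)$ over the image of $\psi$ in which
$$
(\zeta,w)\longmapsto (z,w):=\Big(\zeta\sqrt{1-\mu f(R)/R},\;w\Big)
$$
is a symplectomorphism from $\{\mu<h\}$ onto $\{\pi|z|^2+f(a)\mu\le a,\ \mu<h\}$, with the points
corresponding to $\zeta\in P$ removed.
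\end{lemma}
\begin{proof}
The base is simply connected, so there is a trivialization with $\vartheta=d\theta'-f(R)d\theta$,
where $\theta'$ is the angle of $w$. The symplectic form is then
$d(R-\mu f(R))\wedge d\theta+d\mu\wedge d\theta'$, and $R-\mu f(R)$ increases with $R$.
\end{proof}

We denote the inverse map by $\hat\psi$. When $f(a)<1$, the set $B(a)\cap\{\mu<h\}$ lies in
$\{\pi|z|^2+f(a)\mu\le a\}$, and touches its boundary only along the circle $w=0$. So $\hat\psi$
is a smooth symplectic embedding of $B(a)\cap\{\mu<h\}$ minus the {\it finite} set
$P\times\{0\}$. As a point tends to $(\zeta_0,0)\in P\times\{0\}$, its image approaches the zero
section and lies above $\psi(\zeta)$ with $\zeta\to\zeta_0$. In particular, $\hat\psi$ extends
continuously if $\psi$ does.

\paragraph{Tiling a sphere.}

\begin{lemma}\label{colour}
Let $(d;m)$ be exceptional, with $d\ge2$. There is a triangulation of $S^2$ with $m_i$ vertices of
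colour $i$ for each $i$, in which adjacent vertices have different colours.
\end{lemma}
\begin{proof}
By (\ref{mult}), at least four of the $m_i$ are positive. Start from a tetrahedron with four
different colours. It has a triangle avoiding any given colour. Among the $3d-5$ remaining
vertices, each colour occurs at most $d-1\le\frac12(3d-4)$ times, so they can be listed with no
two consecutive ones of the same colour. Insert them in this order, each by subdividing into three
a triangle which avoids its colour. This is always possible: after a vertex of colour $i$ is
inserted, every colour $j\ne i$ is avoided by one of the three new triangles.
\end{proof}

Fix an admissible $a$. If $\ct$ is empty, proposition \ref{exist} follows from (E2), so we assume
it is not. For $E=(d;m)\in\ct$, put $n=n_E:=3d-1$, and tile a sphere $\Sigma_E$ by $n$ closed
discs, the {\it faces}, as follows. If $d=1$, take two hemispheres, coloured by the two indices
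with $m_i=1$. If $d\ge2$, take the tiling dual to that of lemma \ref{colour}. In both cases faces
of the same colour are disjoint, and there are $2n-4=6(d-1)$ vertices, all trivalent. We draw the
edges smoothly, and so that near each vertex the three faces are
\begin{equation}\label{cusp}
\{y\le0\},\qquad\{y\ge e(x)\},\qquad\{x\ge0,\ 0\le y\le e(x)\},
\end{equation}
where $e(x)=e^{-1/x}$ for $x>0$ and $e(x)=0$ otherwise. The first two are smooth at the vertex,
and the third has a cusp.

Choose an area form $\tau$ giving area $a_i$ to each face of colour $i$. The total area is $d$,
since $E$ is tight. By lemma \ref{moser}, each face $F$ of colour $i$ is the image of a
homeomorphism $\psi_F:D(a_i)\to F$ which is a symplectomorphism away from the cusps. Put
$$
\kappa_F:=\frac{n-1}{n}<1 .
$$
Choose a smooth function $f_F$ with $f_F(0)=0$ and $f_F=\kappa_F$ near $a_i$, and define $\sigma$
by $\psi_F^*\sigma=d(f_F(R)d\theta)$. This is a smooth form on $\Sigma_E$, zero near the edges,
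with integral $n-1$. It is therefore the curvature of a line bundle of degree $n-1$. Let $N_E$ be
the symplectic disc bundle $\{\mu<\eps\}$, with $\eps$ small enough for lemma \ref{lift} to apply
to every face with $h=\eps$.

\paragraph{A model for a neighbourhood of the packing.}
For each $i$ take a copy of $\C^2$, with the function $H=\pi|z|^2+\pi|w|^2$. For each face $F$ of
colour $i$, in any of the spheres, choose unitary coordinates $(z_F,w_F)$ on this copy, so that
the lines $\{w_F=0\}$ are distinct. Put $\mu_F=\pi|w_F|^2$. For $\eps$ small, the sets
$\{H>a_i/2,\ \mu_F<\eps\}$ are pairwise disjoint. Define
\begin{align*}
V_i&:=\{H<2a_i\}\cap\bigcap_{F\text{ of colour }i}\{\pi|z_F|^2+\kappa_F\mu_F<a_i\},\\
N_E'&:=N_E\setminus\bigcup_{F\subset\Sigma_E}\hat\psi_F\big(\{H\le a_{i(F)}/2,\ \mu_F<\eps\}\big),
\end{align*}
where $i(F)$ is the colour of $F$. Let $W$ be obtained from the disjoint union of the $V_i$ and the $N'_E$ by identifying
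each $x\in V_i\cap\{H>a_i/2,\ \mu_F<\eps\}$ with $\hat\psi_F(x)$.

These identifications are symplectic, with disjoint domains and disjoint images. Their graphs are
closed. Indeed, if $x_l\to x\in V_i$ and $\hat\psi_F(x_l)\to y\in N_E'$, then
$\mu_F(x)=\mu(y)<\eps$, so $y=\hat\psi_F(x)$, and hence $H(x)>a_i/2$. Thus $W$ is a Hausdorff
symplectic manifold.

The set $V_i$ contains all of $B(a_i)$ except the boundary circles $\{w_F=0\}$. Define
$\phi_i:B(a_i)\to W$ as the inclusion away from these circles, and as $\hat\psi_F$ near them. The
circles are sent to the boundaries of the faces of colour $i$, which are disjoint. Hence $\phi_i$
is a topological embedding, smooth and symplectic except at one point for each cusp of colour $i$.
The $V_i$ are disjoint in $W$, so the closed balls meet exactly along the edges of the tilings.
There are thus $\nu(a)$ triple points, no quadruple point, and at most $\nu(a)$ singular points.

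The inclusion of $N'_E$ in $W$ extends by the maps $\hat\psi_F^{-1}$ to a symplectic immersion of
$N_E$. It sends $\Sigma_E$ to a smooth immersed sphere of area $d$, which looks like $m_i$ complex
lines near the centre of the $i$-th ball and is embedded elsewhere. Its normal bundle has degree
$n-1$, so
\begin{equation}\label{sphere}
c_1(\Sigma_E)=n+1=3d,\qquad \Sigma_E\cdot\Sigma_E=n-1+\sum m_i(m_i-1)=d^2 .
\end{equation}
The Hopf discs through singular points are faces of these spheres, so they have finite Riemannian
area. It remains to embed a neighbourhood of the balls in $\P^2$.

\paragraph{Closing up the model.}
For small $t\in(0,\eps)$, let $Y\subset W$ be the union of the closed balls and of the images of
the tubes $\{\mu\le t\}\subset N_E$. It is compact and contains the spheres $\Sigma_E$ in its
interior. Its boundary consists of pieces of the hypersurfaces $\{H=a_i\}\subset V_i$ and
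$\{\mu=t\}\subset N'_E$. Near these pieces, $H$ and $\mu$ respectively generate free circle actions.
Near a corner $\{H=a_i,\ \mu_F=t\}$ they generate a free torus action. We can therefore perform
the symplectic cut \cite{lerman} of $W\setminus\operatorname{Int}Y$ along its boundary.

The result is the union of $W\setminus Y$ and of a configuration $\Delta'$ of symplectic spheres,
which meet $\om$-orthogonally, at one point for each corner. These spheres are of two kinds.
\begin{itemize}
\item For each $i$, take the reduced sphere of $\{H=a_i\}$, remove the discs $\{\mu_F<t\}$ and
collapse each of their boundaries. The resulting sphere has area $a_i-t\sum_{E\in\ct}E\cdot E_i$.
\item For each $E$, take $(\Sigma_E,\tau-t\sigma)$, remove from each face of colour $i$ the disc
of area $a_i-t$ occupied by the ball, and collapse each boundary. The resulting sphere has area
$d-(n-1)t-(d-nt)=t$. It meets the $i$-th sphere of the first kind in $m_i$ points.
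\end{itemize}
By the Duistermaat--Heckman formula, the self-intersection of each sphere is minus the derivative
of its area with respect to the level at which it was cut, the other levels being fixed. In both
cases it is $-1$.

Now consider the class $\alpha_t:=\alpha-t\sum_{E\in\ct}E$ on $X_k$. By lemma \ref{tight}, it
takes the value $t$ on each tight class, and for small $t$ it contains a symplectic form as in
(E2). By (E3), the $E_i$ and the tight classes are represented by a configuration $\Delta$ of
symplectic $(-1)$-spheres with positive transverse intersections. We can make these intersections
$\om$-orthogonal \cite[Lemma 2.3]{gompf}. The configurations $\Delta$ and $\Delta'$ have the same
intersection graph, self-intersections and areas. These data determine a neighbourhood of an
$\om$-orthogonal configuration of spheres up to symplectomorphism \cite[Theorem 3.1]{gast}. Hence
a deleted neighbourhood of $\Delta$ in $X_k$ is identified with a deleted neighbourhood of $Y$ in
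$W$, and we obtain a closed connected symplectic manifold
$$
M:=(X_k\setminus\Delta)\cup Y .
$$

\paragraph{End of the proof of proposition \ref{exist}.}
We show that $M$ is $\P^2$. Radial contraction in the balls retracts $Y$ by deformation onto the
union of the tubes and of the balls $\phi_i(B(a_i/2))$. This set consists of $k$ disjoint balls,
to which disc bundles over spheres with $n_E$ holes are attached along solid tori. So
$\chi(Y)=k+\sum(2-n_E)$. Since $\chi(\Delta)=2k+\sum(2-n_E)$, we get
$$
\chi(M)=(3+k)-\chi(\Delta)+\chi(Y)=3 .
$$
Take $E\in\ct$. After a perturbation near the centres, $\Sigma_E$ has only positive transverse
double points, and $c_1(\Sigma_E)\ge2$. By McDuff's theorem \cite{mcimm,mcrat}, a closed
symplectic $4$-manifold containing such a symplectic sphere is a blow-up of $\P^2$, with a multiple
of its standard form, or of a ruled surface. If the base of the ruling has positive genus,
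spherical classes are orthogonal to the fibre and have non-positive square, which contradicts
(\ref{sphere}). So $M$ is rational, and $\chi(M)=3$ forces $M=\P^2$. Finally, $\Sigma_E$ has square
$d^2$ and area $d$, so the lines have area $1$.\hfill$\square$

\section{Intersections forced by the tight classes.}\label{lower}

In sections \ref{support} and \ref{limit} we fix a regular packing. We denote by $Q\subset\P^2$ the
finite set of images of its singular points.

\subsection{Supporting surfaces.}\label{support}

\begin{lemma}\label{two}
If a point lies in $r$ closed balls, at least $r-2$ of them are singular there. Moreover,
$\sum a_i^2<1$.
\end{lemma}
\begin{proof}
A point common to several balls is on the boundary of each. Those which are smooth there have
tangent half-spaces with disjoint interiors, so there are at most two of them.

If $\sum a_i^2=1$, the closed balls cover $\P^2$, so $\partial B_1$ is covered by the other balls.
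The connected set $\partial B_1\setminus Q$ is then the disjoint union of its closed subsets
$(\partial B_1\cap B_j)\setminus Q$, $j\neq1$. Hence $\partial B_1\subset\partial B_j$ for some
$j\ne1$. By invariance of domain these $3$-spheres coincide, and the $4$-sphere $B_1\cup B_j$ is open
and closed in $\P^2$. This is absurd.
\end{proof}

The following definition describes the surfaces built in \cite[\S5.1]{op1}.

\begin{definition}
A supporting surface is a minimal non-empty finite set $S$ of Hopf discs such that each boundary
point of one of them, outside $Q$, lies on another one.
\end{definition}

Let $D\in S$ and $x\in\partial D\setminus Q$. Only two balls contain $x$, and each has a single
Hopf circle through $x$. So the second disc $D'$ is determined by $x$, and distinct supporting
surfaces have no disc in common. By connectedness, $D'$ is the same along the whole component of
$\partial D\setminus Q$ containing $x$, and this is also a component of $\partial D'\setminus Q$.
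The two discs induce opposite orientations on it, because the balls have opposite normals.

Gluing the $n_S$ discs of $S$ along these edges gives a closed connected oriented surface $\hat S$,
with a continuous map to $\P^2$. Its vertices are the points above $Q$, and each has valence at
least $2$. Euler's formula gives
\begin{equation}\label{euler}
\sum_{v\in\hat S}(\val v-2)=2n_S-2\chi(\hat S)\ge2n_S-4 .
\end{equation}
(If a boundary circle misses $Q$, then $S$ has two discs and all terms vanish.) Suppose that
distinct vertices $v_1,\dots,v_r$ of supporting surfaces lie above the same point $p$. The corners
at these vertices belong to different balls, since the $\phi_i$ are injective. By lemma \ref{two},
\begin{equation}\label{local}
\#\{\text{singular points above }p\}\ \ge\ \sum_{j=1}^r(\val v_j-2)+2(r-1).
\end{equation}

Realize $X_k$ as the complex blow-up of the centres of the balls, in the charts $\phi_i$. The map
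$\hat S\to\P^2$ lifts to $X_k$. Let $\tilde S$ be the image of the lift and $[S]=(d_S;m_S)$ its
class, so that $m_{S,i}$ is the number of discs of $S$ in $B_i$. These lifts are injective and
pairwise disjoint, except possibly at quadruple points.

\begin{lemma}\label{area}
If the packing has finite area, then $d_S=\sum m_{S,i}a_i$.
\end{lemma}
\begin{proof}
The right-hand side is $\int_S\om$. Choose a smooth $1$-form $\gamma$ on $\P^2$ which vanishes at
the points of $Q$, with $d\gamma=\om$ near $Q$. The form $\om-d\gamma$ is zero near $Q$, so its
integral on $S$ is $d_S$. Let $\rho_r$ be a cut-off function equal to $1$ near $Q$, supported
within distance $r$ of $Q$, with $|d\rho_r|=O(1/r)$. By Stokes' theorem,
$\int_Sd\gamma=\int_Sd(\rho_r\gamma)$. The forms $d(\rho_r\gamma)$ are uniformly bounded and $S$
has finite Riemannian area, so this integral tends to $0$ with $r$.
\end{proof}

\subsection{Supporting surfaces as limits of exceptional spheres.}\label{limit}

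In \cite{op1}, a supporting surface is identified by smoothing it and applying the adjunction
inequality. We use instead the equality case of Gromov's area estimate \cite{gromov}, which
requires nothing at the singular points.

\begin{prop}\label{carry}
Let $E$ be a tight class. There are distinct supporting surfaces $S_1,\dots,S_r$ and positive
integers $c_j$ such that $E=\sum c_j[S_j]$ and $\bigcup\tilde S_j$ is connected. If there is no
quadruple point, then $r=1$, $c_1=1$ and $\hat S_1$ is a sphere.
\end{prop}
\begin{proof}
Choose $\om$-compatible almost complex structures $J_l$ on $\P^2$ which are standard on
$\phi_i(B(a_i-1/l))$, and bounded independently of $l$ on each compact subset of $\P^2\setminus Q$.
To obtain them, interpolate inside the open balls between the Euclidean metrics and a fixed metric,
and apply the polar decomposition. The bound holds because the $\phi_i$ are smooth up to the
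boundary away from the singular points. The $J_l$ lift to $X_k$, where they are all tamed by one
small blow-up form. Let $C_l$ be a $J_l$-holomorphic tree of spheres in the class $E=(d;m)$.

{\it The limit inside the balls.} The projection of $C_l$ to $\P^2$ has multiplicity at least
$m_i$ at the $i$-th centre. By Lelong's inequality, its area in $\phi_i(B(s))$ is at least $m_is$
for $s\le a_i-1/l$. Its total area is $d=\sum m_ia_i$. So for $l>1/\delta$,
\begin{equation}\label{small}
\text{the area of $C_l$ outside }\textstyle\bigcup_i\phi_i(B(a_i-\delta))\text{ is at most }
\delta\sum m_i .
\end{equation}
By Bishop's compactness theorem \cite{chirka}, a subsequence converges above each open ball to an
analytic cycle $Z_i$, as currents and in the local Hausdorff sense. Let $A_i(s)$ be the area of the
projection of $Z_i$ in $B(s)$. Then $A_i(s)/s$ is non-decreasing and at least $m_i$, while the total
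area of these projections is at most $\sum m_ia_i$. So $A_i(s)/s$ is constant, equal to $m_i$. By
the equality case of Lelong's formula, the projection is a cone, that is, a sum of $m_i$ Hopf discs
with possible repetitions. Since $Z_i\cdot E_i=E\cdot E_i=m_i$, the cycle $Z_i$ is the sum of their
proper transforms and does not contain the exceptional divisor.

{\it The limit is closed.} Put $T=\sum Z_i$. By (\ref{small}) and the bound on $J_l$,
\begin{equation}\label{conv}
\int_{C_l}\beta\longrightarrow\int_T\beta
\end{equation}
for every smooth $2$-form $\beta$ on $X_k$ which vanishes near $Q$. Taking $\beta=d\gamma$, with
$\gamma$ zero near $Q$, we see that the boundary circles of the discs of $T$, counted with
multiplicities, cancel outside $Q$. So each boundary point of a disc of $T$, outside $Q$, lies on a
second disc of $T$. As there is no third one, the two discs have the same multiplicity. Thus
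$T=\sum c_j\tilde S_j$ for some supporting surfaces $S_j$. Every cohomology class has a
representative which vanishes near $Q$, so (\ref{conv}) also gives $E=\sum c_j[S_j]$.

{\it Connectedness.} We claim that $C_l$ eventually lies in any given neighbourhood of
$Q\cup\bigcup\tilde S_j$. Otherwise points of the $C_l$ accumulate at some $x$ outside this set,
and $x$ is not above an open ball. By (\ref{conv}), the area of $C_l$ in a small ball around $x$
tends to zero. This contradicts the monotonicity lemma \cite{sikorav}, whose constant depends only
on a $C^0$ bound for the compatible structures $J_l$ near $x$. The $C_l$ are connected and
accumulate on every $\tilde S_j$, and $Q$ is finite. So $\bigcup\tilde S_j$ is connected, and each of its
neighbourhoods contains $C_l$ for large $l$.

{\it The case without quadruple points.} The $\tilde S_j$ are now disjoint embedded topological
surfaces, so $r=1$. Then $E^2=-1$ gives $c_1=1$. Some neighbourhood of $\tilde S_1$ retracts onto
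it, by a map homotopic in $X_k$ to the inclusion. Applying it to $C_l$, we get a map of non-zero
degree from a tree of spheres to $\hat S_1$. Hence $\hat S_1$ is a sphere.
\end{proof}

\subsection{Counting singular points: proof of theorems \ref{list}, \ref{count} and \ref{equal}.}

\paragraph{Proof of theorem \ref{count}.}
Consider a regular packing without quadruple points. By proposition \ref{carry}, each tight class
$(d;m)$ is the class of a supporting sphere with $3d-1$ discs. Its vertices have valence $2$ or
$3$, so by (\ref{euler}) exactly $6(d-1)$ of them are trivalent. The lifts of these spheres are
embedded and disjoint, and we get $\nu(a)$ distinct triple points. By lemma \ref{two}, there is a
singular point above each. This proves b. Part a follows from b and proposition
\ref{exist}.\hfill$\square$

\paragraph{Proof of theorem \ref{list}.}
Part b follows from (E2), proposition \ref{exist} and lemma \ref{two}.

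Let $a_1\ge\dots\ge a_k$ be the capacities of a smooth maximal packing. They are admissible, and
there is no triple point. By theorem \ref{count}.b, every tight class has degree $1$, so it has the
form $L-E_i-E_j$. Every index $j$ occurs in a tight class. Otherwise, by lemma \ref{tight}, $a$
would remain admissible after a small increase of $a_j$, and proposition \ref{exist} would
contradict maximality. So $k\ge2$, and for each $j\ge2$ there is $i\ne j$ with
$1=a_i+a_j\le a_1+a_j\le1$. Hence $a=(1-b,b,\dots,b)$ with $b\le\frac12$.

The condition $\sum a_i^2<1$ reads $kb<2$, which is the required bound for even $k$. If
$k=2d+1\ge5$, the class $(d;d-1,1^{2d})$ is not tight, so its area $1-(d+1)b$ is positive. If
$k=3$, then either $b<\frac12$ or $a=(\frac12,\frac12,\frac12)$.

Conversely, $(\frac12,\frac12,\frac12)$ is realized by Karshon's packing. Let $\ell=\lceil k/2\rceil$
and $a=(1-b,b,\dots,b)$ with $0<b<1/\ell$. Then $\sum a_i^2<1$. Regard an exceptional class $E=(d;m)$
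of $X_k$ as one of $X_{2\ell+1}$. There it is distinct from the exceptional classes
$E'=L-E_1-E_{2\ell+1}$ and $E''=(\ell;\ell-1,1^{2\ell})$, so
$$
\alpha\cdot E=(1-\ell b)\,E\cdot E'+b\,E\cdot E''\ge0 .
$$
Equality forces $E\cdot E'=d-m_1=0$, hence $d\le1$ by (\ref{mult}). Thus $a$ is admissible and
$\nu(a)=0$, and proposition \ref{exist} gives a smooth packing. It is maximal because the classes
$L-E_1-E_j$ are tight.\hfill$\square$

\paragraph{Proof of theorem \ref{equal}.}
The common capacity is the reduced fraction $d/q$, where $d=2,2,3,6$ is the degree of the tight
classes and $q=3d-1$. By lemma \ref{area}, any supporting surface has $d_S=n_Sd/q$, so $n_S$ is a
multiple of $q$. In proposition \ref{carry} we have $\sum c_jn_{S_j}=q$. Hence each tight class is
the class of a single supporting surface with $q$ discs. By (\ref{euler}) and (\ref{local}), there
are at least $(2q-4)\,\#\ct=\nu(a)$ singular points. With proposition \ref{exist}, this proves a.

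Without quadruple points, these surfaces are spheres, and the lift of any other supporting surface
$S$ is disjoint from theirs. So $[S]$ is orthogonal to the sum of the tight classes, which is
$(2;1^5)$, $(12;5^6)$, $(21;8^7)$ or $(48;17^8)$. But $d_S=n_Sd/q$ shows in each case that the
intersection number is $-n_S/q\neq0$. This proves b.\hfill$\square$

\section{Collapsing a disc to a point.}\label{collapse}

Lemma \ref{area} fails without its hypothesis, because a disc of non-zero symplectic area can be
hidden in a single point. We prove this by an infinite composition of squeezings, as in Brown's
shrinking of cellular sets \cite{brown}. Related symplectic constructions are due to
Buhovsky--Opshtein \cite{buop} and Buhovsky--Humili\`ere--Seyfaddini \cite{bhs}.

Let $0<x_0<x_1$, and let $g:\C\to\R$ be continuous and zero for $|z|\ge x_0$. Put
$$
\Lambda:=\{|z|\le x_0\}\cup[x_0,x_1]\subset\C,\qquad
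K:=\{(z,g(z)),\ z\in\Lambda\}\subset\C^2,\qquad p:=(x_1,0).
$$
Thus $K$ is a disc with a tail ending at $p$.

\begin{lemma}\label{squeeze}
Let $U\supset K\setminus\{p\}$ and $V\ni p$ be open sets of $\C^2$. Some Hamiltonian
diffeomorphism with compact support in $U$ sends $K$ into $V$.
\end{lemma}
\begin{proof}
Write $w=u+iv$. Choose $x_0<c<c'<x_1$ with $[c,x_1]\times\{0\}\subset V$. Let $O\subset\C$ be a
smooth closed disc whose interior contains $\Lambda\setminus[c',x_1]$, and whose boundary meets
$\Lambda$ only at $c'$, transversally. Take $O$ so close to $\Lambda\setminus(c',x_1]$, and $\eta>0$
so small, that $U$ contains all the points $(z,u)\in O\times\R$ with $|u-g(z)|\le2\eta$.

{\it Flattening.} Let $\tilde g$ be smooth, compactly supported and zero near $[c,x_1]$, with
$|g-\tilde g|<\eta$. For the right choice of sign, the time-one map of the Hamiltonian
$\pm v\tilde g(z)$ acts on $\{v=0\}$ by $(z,u)\mapsto(z,u-\tilde g(z))$. It is the identity near
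$[c,x_1]\times\{0\}$. After conjugating by this map, we may assume that
$$
O\times[-\eta,\eta]\subset U,\qquad
K\subset\big((\Lambda\cap O)\times[-\eta,\eta]\big)\cup\big([c,x_1]\times\{0\}\big).
$$
The flow of $\pm uv$, cut off in $U$ away from $O\times[-\eta,\eta]$, contracts the coordinate $u$ on
this set and fixes $\{w=0\}$. It brings $K$ into any neighbourhood of $\Lambda\times\{0\}$. So it
suffices to send $\Lambda\times\{0\}$ into $V$.

{\it Winding.} Choose symplectic polar coordinates $(R,\theta)$ on $O$, centred at $c$, in which
$[c,c']$ is the ray $\theta=0$. The set $\Lambda':=\Lambda\setminus[c,x_1]$ reaches $c$ from the
opposite direction, so it misses a sector $|\theta|\le\theta_0$. Choose
$0<2r_0<r_1<\operatorname{Area}(O)$ with $\{R\le2r_0\}\times\{0\}\subset V$ and
$\overline{\Lambda'}\subset\{R<r_1\}$. Let $\rho(R)\ge0$ be smooth, and positive exactly on
$(r_0,r_1)$. Taking $\theta\in(-\theta_0,1-\theta_0)$, we get a smooth function $G:=\rho(R)\theta$
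on a neighbourhood $\Omega$ of $\Lambda$, extended by zero outside $O$.

On the universal cover of the annulus $\{r_0\le R\le r_1\}$, the function $\rho(R)\theta$
generates, up to sign, the complete flow
$$
\dot R=-\rho(R),\qquad\dot\theta=\rho'(R)\,\theta .
$$
Projecting it gives area-preserving immersions $f_s:\Omega\to\C$, equal to the identity off the
annulus. If $f_s(z)=f_s(z')$ with $z\ne z'$, then $R(z)=R(z')\in(r_0,r_1)$, and so $G(z)\ne G(z')$.
Since $G$ is real, the maps
$$
j_{s,\eps}(z):=\big(f_s(z),\ \eps G(z)\big)
$$
are therefore symplectic embeddings near $\Lambda$, for $\eps>0$ and also for $s=\eps=0$. They send
$[c,x_1]$ to $[c,x_1]\times\{0\}$. For $s$ large, $f_s(\Lambda')\subset\{R<2r_0\}$. So
$j_{s,\eps}(\Lambda)\subset V$ for $s$ large and $\eps$ small.

Join $j_{0,0}$ to $j_{0,\eps}$ and then to $j_{s,\eps}$. Along this path $j_t$, the $1$-form
$\om(\partial_tj_t,\cdot)$ pulls back to $0$ in the first stage, and to $\pm dG$ in the second. It is
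thus the differential, along the moving surface, of an ambient function whose restriction is $0$ or
$\pm G$. The $1$-jet of this function vanishes at the images of points off the annulus, and the other points
of $\Lambda$ stay in $O\times[-\eta,\eta]$. Cutting it off in $U$, we get a Hamiltonian isotopy which
extends $j_t|_\Lambda$.
\end{proof}

\begin{prop}\label{crush}
Let $U\supset K\setminus\{p\}$ be open, with $p\notin U$. Identify $U\cup\{p\}$ with a subset of
$\P^2$ by a continuous injection which is a symplectic embedding on $U$. There is a continuous map
$\Phi:\P^2\to\P^2$, equal to the identity outside $U$, such that $\Phi^{-1}(p)=K$ and $\Phi$ is a
symplectic embedding on $\P^2\setminus K$.
\end{prop}
\begin{proof}
We construct open sets $U_1\supset U_2\supset\dots\supset K$ of $\P^2$ with
$\bigcap\overline{U_l}=K$, and symplectomorphisms $\Phi_l$ with compact support in $U$. Start from
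$U_1=\P^2$ and $\Phi_0=\mathrm{id}$. Given $U_l$ and $\Phi_{l-1}$, lemma \ref{squeeze} provides
$h_l$, supported in $U_l\cap U$, such that $\Phi_l:=\Phi_{l-1}\circ h_l$ sends $K$ into the ball of
radius $1/l$ around $p$. Choose $U_{l+1}\subset U_l$ within distance $1/l$ of $K$, and so small
that $\Phi_l(U_{l+1})$ lies in the same ball.

For $l'\ge l$ we have $\Phi_{l'}=\Phi_l$ outside $U_{l+1}$, and
$\Phi_{l'}(U_{l+1})=\Phi_l(U_{l+1})$. So the sequence converges uniformly to a map $\Phi$ with
$\Phi(K)=\{p\}$, and it is eventually constant near each point outside $K$. Since the $\Phi_l$ are
injective and fix $p$, the proposition follows.
\end{proof}

\section{Five equal balls: proof of theorem \ref{four}.}\label{five}

\subsection{At least four singular points.}

Apply proposition \ref{carry} to the class $(2;1^5)$. The surfaces $S_j$ have five discs in all,
and at least two each. If there is only one surface, (\ref{euler}) and (\ref{local}) give six
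singular points. Otherwise there are two surfaces, with two and three discs. Their lifts meet,
necessarily at a point of $Q$ lying below a vertex of each. Then (\ref{euler}) and (\ref{local})
give at least $0+2+2=4$ singular points.

\subsection{A packing with four singular points.}

As in \cite[\S2]{op1}, we start from Biran's decomposition \cite{biran2}. The manifold
$\P^2\setminus\R\P^2$ is the disc bundle $\{\mu<\frac12\}$ over a conic of area $2$, with
$\sigma=2\tau$. Likewise, by lemma \ref{lift} with $f=R/h$, the open ellipsoid
$$
\ce(A,h):=\{\pi|z|^2/A+\pi|w|^2/h<1\}
$$
is the bundle $\{\mu<h\}$ over the interior of $D(A)$, with $\sigma=\tau/h$ and projection
$(z,w)\mapsto z/\sqrt{1-\mu/h}$. In such a bundle, suppose that $h>\frac25$, and consider a
subsurface of the base of area $\frac25$ which is diffeomorphic to $D(\frac25)\setminus P$. Lemmas
\ref{moser} and \ref{lift} embed $B(\frac25)\setminus(P\times\{0\})$ above it. We call this {\it
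placing a ball above the subsurface}.

Tile the conic by three faces $F,F_4,F_5$ of areas $\frac65,\frac25,\frac25$, with two vertices
$p,p'$ of the form (\ref{cusp}), both cusps belonging to $F$. Identify $F$ with $D(\frac65)$ by
lemma \ref{moser}, so that $p$ is the boundary point $x_1>0$. The part of the bundle above the
interior of $F$ is then $U:=\ce(\frac65,\frac12)$, and this identification is continuous at
$p=(x_1,0)$.

Fix $h\in(\frac25,\frac12)$ and let $U':=\ce(\frac45,h)$. Its closure lies in $U$ and projects to
$D(\frac45)$. Define $\Lambda$ and $K$ as in section \ref{collapse}, with $\pi x_0^2=\frac45$,
choosing $g\ge0$ so that its graph over $D(\frac45)$ lies in $\partial U'$. Then $K$ is disjoint from
$U'$ and projects into $\Lambda$. It contains the circle $\partial D(\frac45)$ and the segment
$[x_0,x_1]$ of the zero section. We place five balls as follows.
\begin{itemize}
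\item Balls $1$ and $2$ are placed in the bundle $U'$, above the two halves
$\{\pm\operatorname{Im}\zeta\ge0\}$ of the interior of $D(\frac45)$. Each half is diffeomorphic to a
closed disc minus one boundary point.
\item Ball $3$ is placed in Biran's bundle above $F\setminus(\Lambda\cup\{p'\})$. This slit annulus
has area $\frac25$, and is diffeomorphic to a closed disc minus two boundary points.
\item Balls $4$ and $5$ are placed in Biran's bundle above $F_4$ and $F_5$. They are smooth, and
disjoint from $U$.
\end{itemize}
The five interiors are disjoint. The first three embeddings avoid $K$ and $p'$, and are undefined at
four points in all. At one of these points, ball $3$ tends to $p'$. At the other three, the
embeddings accumulate only on $\partial D(\frac45)\cup[x_0,x_1]\subset K$.

Now compose with the map $\Phi$ of proposition \ref{crush}. Balls $4$ and $5$ are unchanged. The
other three extend continuously and injectively to the closed balls, the four missing points being
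sent to $p'$, $p$, $p$ and $p$. We obtain a regular packing by five balls of capacity $\frac25$ with at
most four singular points, hence exactly four.

Its closed balls meet only along their Hopf circles $\{w=0\}$. The corresponding discs of balls $1$
and $2$ form a supporting sphere of area $\frac45$, and those of balls $3$, $4$ and $5$ form one of
area $\frac65$. The two spheres touch at $p$, which lies in all five balls.\hfill$\square$

{\footnotesize
\begin{thebibliography}{99}
\bibitem{biran1} P. Biran. Symplectic packing in dimension 4. {\it Geom. Funct. Anal.} 7, 1997.
\bibitem{biran2} P. Biran. Lagrangian barriers and symplectic embeddings. {\it Geom. Funct. Anal.}
11, 2001.
\bibitem{brown} M. Brown. A proof of the generalized Schoenflies theorem. {\it Bull. Amer. Math.
Soc.} 66, 1960.
\bibitem{bhs} L. Buhovsky, V. Humili\`ere and S. Seyfaddini. A $C^0$ counterexample to the Arnold
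conjecture. {\it Invent. Math.} 213, 2018.
\bibitem{buop} L. Buhovsky and E. Opshtein. Some quantitative results in $C^0$ symplectic geometry.
{\it Invent. Math.} 205, 2016.
\bibitem{chirka} E. M. Chirka. {\it Complex analytic sets.} Kluwer, 1989.
\bibitem{gast} D. T. Gay and A. I. Stipsicz. Symplectic surgeries and normal surface singularities.
{\it Algebr. Geom. Topol.} 9, 2009.
\bibitem{gompf} R. E. Gompf. A new construction of symplectic manifolds. {\it Ann. of Math.} 142,
1995.
\bibitem{gromov} M. Gromov. Pseudo holomorphic curves in symplectic manifolds. {\it Invent. Math.}
82, 1985.
\bibitem{lerman} E. Lerman. Symplectic cuts. {\it Math. Res. Lett.} 2, 1995.
\bibitem{lili} B.-H. Li and T.-J. Li. Symplectic genus, minimal genus and diffeomorphisms. {\it Asian
J. Math.} 6, 2002.
\bibitem{liliu} T.-J. Li and A.-K. Liu. Uniqueness of symplectic canonical class, surface cone and
symplectic cone of 4-manifolds with $b^+=1$. {\it J. Differential Geom.} 58, 2001.
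\bibitem{mcrat} D. McDuff. The structure of rational and ruled symplectic 4-manifolds. {\it J. Amer.
Math. Soc.} 3, 1990.
\bibitem{mcimm} D. McDuff. Immersed spheres in symplectic 4-manifolds. {\it Ann. Inst. Fourier} 42,
1992.
\bibitem{mcdef} D. McDuff. From symplectic deformation to isotopy. In {\it Topics in symplectic
4-manifolds}, International Press, 1998.
\bibitem{mcpo} D. McDuff and L. Polterovich. Symplectic packings and algebraic geometry. With an
appendix by Y. Karshon. {\it Invent. Math.} 115, 1994.
\bibitem{mcsc} D. McDuff and F. Schlenk. The embedding capacity of 4-dimensional symplectic
ellipsoids. {\it Ann. of Math.} 175, 2012.
\bibitem{op1} E. Opshtein. Maximal symplectic packings in $\P^2$. {\it Compos. Math.} 143, 2007.
arXiv:math/0610677 (whose numbering we follow).
\bibitem{op2} E. Opshtein. Symplectic packings in dimension 4 and singular curves. {\it J. Symplectic
Geom.} 13, 2015. arXiv:1110.2385.
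\bibitem{sikorav} J.-C. Sikorav. Some properties of holomorphic curves in almost complex manifolds.
In {\it Holomorphic curves in symplectic geometry}, Progr. Math. 117, Birkh\"auser, 1994.
\bibitem{wendl} C. Wendl. {\it Holomorphic curves in low dimensions.} Lecture Notes in Math. 2216,
Springer, 2018.
\end{thebibliography}
}
\end{document}
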